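\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\overline{tr}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\title{A Short Proof of the Spiked Singular Value Transition \\ Under Extreme Aspect Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldman determined the leading singular values and vectors of a noisy low-rank matrix of size $n\times m_n$ when $n/m_n\to0$ at an arbitrary rate, with almost-sure error bounds and only four moments of the noise. We give a short proof of his theorems under the same assumptions. For each signal above the phase transition we write down an approximate singular vector, and a one-line cancellation verifies it. The singular value and the left and right cosines are then read off from this vector. The noise resolvent is evaluated only at individual nonrandom real points, so the argument needs no determinants, contour integrals, local laws, or truncation step. The one random matrix limit theorem we quote, as the original proof also does, is the bound of Chen and Pan on the top eigenvalue of pure noise. The resulting estimates for the cosines are slightly sharper than the original ones.
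\end{abstract}

\section{Introduction}

Consider an $n\times m_n$ data matrix $\widetilde X_n$ in which a signal of fixed rank $r$ is observed in white noise:
\begin{align}\label{model}
\frac{1}{\sqrt{m_n}}\widetilde X_n=\sum_{i=1}^r\theta_iu_iv_i^\top+\frac{1}{\sqrt{m_n}}X_n\,.
\end{align}
Write $\tilde\lambda_1\geq\cdots\geq\tilde\lambda_n$ for the squared singular values of (\ref{model}), $\tilde u_i$ and $\tilde v_i$ for its left and right singular vectors, and $\beta_n=n/m_n$ for the aspect ratio. The problem is to relate $\tilde\lambda_i,\tilde u_i,\tilde v_i$ to $\theta_i,u_i,v_i$ as $n\to\infty$.

\subsection{Proportionate growth}

When $\beta_n\to\beta>0$ the answer is well known. Following work on spiked covariance matrices by Baik, Ben Arous, and P\'ech\'e \cite{BBP}, Baik and Silverstein \cite{BkS}, and Paul \cite{P07}, Benaych-Georges and Nadakuditi \cite{BGN12} showed that a signal of strength $\theta>\beta^{1/4}$ creates an outlier. Its location and its squared left and right cosines with the signal tend to
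\begin{align}\label{formulas}
\Lambda(\theta,\beta)=\frac{(1+\theta^2)(\beta+\theta^2)}{\theta^2}\,,\qquad
L(\theta,\beta)=\frac{\theta^4-\beta}{\theta^2(\theta^2+\beta)}\,,\qquad
R(\theta,\beta)=\frac{\theta^4-\beta}{\theta^2(\theta^2+1)}\,.
\end{align}
Their method identifies the outliers as zeros of a $2r\times2r$ determinant.

\subsection{Disproportionate growth}

Feldman \cite{F} proved that the transition persists when $\beta_n\to0$, for signal strengths of order $\beta_n^{1/4}$. His proof makes the determinant method quantitative. It truncates the noise, estimates the determinant and its derivative uniformly on shrinking complex discs, and counts zeros by winding numbers. The cosines come from a further analysis of the kernel of the $2r\times2r$ matrix at the random outlier.

Other treatments of this regime work under different hypotheses. Ben Arous, Huang, and Huang \cite{BHH} combine the equations of \cite{BGN12} with an isotropic local law. They obtain (\ref{formulas}) at finite $n$, with finer errors, for a deterministic rank-one signal, assuming all moments of the noise and polynomial growth of $m_n$. Lebeau, Chatelain, and Couillet \cite{LCC} treat unfoldings of Gaussian tensors through a deterministic equivalent of the resolvent. The spiked covariance model is studied by Bloemendal, Knowles, Yau, and Yin \cite{BKYY} under polynomial growth, and by Donoho and Feldman \cite{DF} for Gaussian data. We know of no proof other than \cite{F} that covers the assumptions below.

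The contribution of this paper is a much shorter proof in that generality. We take the predicted location of each outlier and exhibit an approximate eigenvector there.

\subsection{Assumptions and notation}

Throughout, $n\to\infty$, $\beta_n\to0$, and $r$ is fixed. The assumptions are those of \cite{F}.
\begin{itemize}
\item[] (A1.\ Noise) $X_n$ has i.i.d.\ real entries of mean zero, variance one, and finite fourth moment.
\item[] (A2.\ Signal vectors) With $U=[u_1\cdots u_r]$ and $V=[v_1\cdots v_r]$, the matrices $\sqrt n\,U$ and $\sqrt{m_n}\,V$ have i.i.d.\ entries of mean zero, variance one, and finite eighth moment. $U$, $V$, and $X_n$ are independent.
\item[] (A3.\ Signal strength) $\theta_i=\tau_i\beta_n^{1/4}(1+\varepsilon_{i,n})$, where $\tau_1>\cdots>\tau_r\geq0$ are constants and $\varepsilon_{i,n}\to0$ is nonrandom.
\end{itemize}
All results also hold with the following pair in place of A1 and A2.
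\begin{itemize}
\item[] (B1.\ Noise) $X_n$ has i.i.d.\ standard Gaussian entries.
\item[] (B2.\ Signal vectors) $U^\top U=V^\top V=I_r$, and $(U,V)$ is nonrandom or independent of $X_n$.
\end{itemize}

We usually drop the subscript $n$. The symbols $\|\cdot\|$ and $\|\cdot\|_F$ denote the Euclidean (or operator) and Frobenius norms, $\lambda_i(A)$ is the $i$-th largest eigenvalue of $A$, and $\ntr A=n^{-1}\tr A$. Both $a_n=O(c_n)$ and $\|a_n\|\lesssim c_n$ mean that $\|a_n\|\leq Cc_n$ for all large $n$. The constant $C$ is nonrandom and may depend on the fixed parameters. Bounds and limits for random quantities are meant almost surely.

\subsection{Results}

Let $i_0$ be the number of indices $i$ with $\tau_i>1$. The first statement is Theorem 1.1 of \cite{F}.

\begin{theorem}\label{thm:limits}
Under (A1, A2, A3) or (B1, B2, A3), for each fixed $i\geq1$,
\begin{align}\label{val-lim}
\frac{\tilde\lambda_i-1}{\sqrt{\beta_n}}\xrightarrow{a.s.}
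\begin{dcases}\tau_i^2+\tau_i^{-2}& i\leq i_0\,,\\ 2& i>i_0\,,\end{dcases}
\end{align}
and for $i,j\leq i_0$,
\begin{align}\label{vec-lim}
\ip{\tilde u_i}{u_j}^2\xrightarrow{a.s.}\delta_{ij}(1-\tau_i^{-4})\,,\qquad
\ip{\tilde v_i}{v_j}^2\xrightarrow{a.s.}0\,.
\end{align}
\end{theorem}

The second gives rates of convergence.

\begin{theorem}\label{thm:rates}
Under the same assumptions, let $i\leq i_0$, $j\leq r$, $j\neq i$, and $\ell<1/4$. Almost surely,
\begin{align}
\tilde\lambda_i&=\Lambda(\theta_i,\beta_n)+O(n^{-\ell}\sqrt{\beta_n})\,,\label{val-rate}\\
\ip{\tilde u_i}{u_i}^2&=L(\theta_i,\beta_n)+O(n^{-\ell})\,,
&\ip{\tilde u_i}{u_j}^2&\lesssim n^{-2\ell}\,,\label{left-rate}\\
\ip{\tilde v_i}{v_i}^2&=R(\theta_i,\beta_n)+O(n^{-\ell}\sqrt{\beta_n})\,,
&\ip{\tilde v_i}{v_j}^2&\lesssim n^{-2\ell}\sqrt{\beta_n}\,.\label{right-rate}
\end{align}
\end{theorem}

By A3,
\begin{align}\label{expand}
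\begin{gathered}
\Lambda(\theta_i,\beta_n)=1+(\tau_i^2+\tau_i^{-2})\sqrt{\beta_n}+\beta_n+O(|\varepsilon_{i,n}|\sqrt{\beta_n})\,,\\
L(\theta_i,\beta_n)=1-\tau_i^{-4}+O(|\varepsilon_{i,n}|+\sqrt{\beta_n})\,,\qquad
R(\theta_i,\beta_n)=O(\sqrt{\beta_n})\,.
\end{gathered}
\end{align}
Inserting (\ref{expand}) into Theorem \ref{thm:rates} gives every estimate of Theorem 1.2 of \cite{F}. The term $n^{-\ell/2}$ in the left cosine there is improved to $n^{-\ell}$, and the upper bound on the right cosine becomes an asymptotic formula.

\section{Preliminaries}

\subsection{Overview}

Fix $\ell\in(0,1/4)$, which is no loss of generality. Let $Y$ be the matrix (\ref{model}) and put
\begin{gather*}
\rho=n^{-\ell}\,,\qquad b=\sqrt{\beta_n}\,,\qquad t_j=\theta_j^2/b\longrightarrow\tau_j^2\,,\\
Z=\frac{X}{\sqrt m}\,,\qquad S=ZZ^\top\,,\qquad W=\frac{S-I}{b}\,,\qquad
\widetilde W=\frac{YY^\top-I}{b}\,,\qquad w_j=\frac{Zv_j}{b}\,.
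\end{gather*}
The matrix $\widetilde W$ has eigenvalues $\mu_i=(\tilde\lambda_i-1)/b$ and eigenvectors $\tilde u_i$. The theorem of Chen and Pan (Lemma \ref{lem:CP}) gives\footnote{As in \cite{F}, the matrices $X_n$ are understood to be realized jointly so that this theorem applies; its proof draws all entries from one i.i.d.\ family. This is not an added hypothesis, since (\ref{edge}) is part of the zero-signal case of Theorem \ref{thm:limits}. We use nothing else about the dependence between different $n$.}
\begin{align}\label{edge}
\limsup_{n\to\infty}\lambda_1(W)\leq2\,,\qquad\text{and hence}\qquad\|S\|=\|Z\|^2=O(1)\,.
\end{align}

Call a nonrandom sequence $t=t(n)$ {\it admissible} if it has a limit in $(1,\infty)$. For such $t$, define
\[
z_t=t+t^{-1}+b\,,\qquad G_t=(z_tI-W)^{-1}\,,
\]
with $G_t=0$ if the inverse does not exist. Since $\lim z_t>2$, (\ref{edge}) shows that $G_t$ is eventually positive definite and $\|G_t\|=O(1)$. This parametrization satisfies
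\begin{align}\label{factor}
1+bz_t=(t+b)(t^{-1}+b)=(1+bt)(1+b/t)\,,
\end{align}
so that $1+bz_{t_i}=\Lambda(\theta_i,\beta_n)$ for $i\leq i_0$. The proof consists in checking that
\begin{align}\label{test}
y_i=G_{t_i}\big((t_i+b)u_i+\theta_iw_i\big)\,,\qquad i\leq i_0\,,
\end{align}
is an approximate eigenvector of $\widetilde W$ with eigenvalue $z_{t_i}$, and that there are at most $i_0$ outliers.

The individual tools have precedents. The scaling of $W$ is due to Bai and Yin \cite{BY}, and its link with spiked Wigner matrices is emphasized in \cite{DF}. The form of (\ref{test}) is suggested by the exact eigenvector equations of \cite{BGN11,BGN12}, in which the coefficients and the spectral parameter are random. Passing from a small residual to an eigenpair is classical perturbation theory \cite{DK}. Counting outliers on the real axis by matrix inequalities appears in Huang \cite{H} and Shmalo \cite{Sh}, and Noiry \cite{N} avoids determinants in other spiked models by using spectral measures.

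\subsection{Preliminary lemmas}

Beyond (\ref{edge}), all of the probability is in two lemmas. The first concerns the noise alone and is proved in Section \ref{sec:trace}.

\begin{lemma}\label{lem:trace}
For admissible $t$, almost surely,
\begin{align}
\ntr G_t&=\frac1{t+b}+O(\rho^2)\,,&\ntr(G_tS)&=\frac1t+O(\rho^2)\,,\label{tr1}\\
\ntr G_t^2&=\frac{t^2}{(t+b)^2(t^2-1)}+O(\rho)\,,&\ntr(G_t^2S)&=\frac1{t^2-1}+O(\rho)\,.\label{tr2}
\end{align}
\end{lemma}

The second reduces bilinear forms in the signal vectors to traces.

\begin{lemma}\label{lem:forms}
Let $t$ be admissible, $A\in\{I,G_t,G_t^2\}$, and $i,j\leq r$. Almost surely,
\begin{align*}
u_i^\top Au_j&=\delta_{ij}\ntr A+O(\rho)\,,&w_i^\top Aw_j&=\delta_{ij}\ntr(AS)+O(\rho)\,,\\
u_i^\top Aw_j&=O(\rho)\,,&v_i^\top v_j&=\delta_{ij}+O(\rho)\,.
\end{align*}
In particular, $u_j$, $v_j$, and $w_j$ have bounded norms.
\end{lemma}

\begin{proof}
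Assume A1 and A2, and collect the entries of $\sqrt n\,U$ and $\sqrt m\,V$ in one vector $\xi$. Since $w_j=Z(\sqrt m\,v_j)/\sqrt n$, each left-hand side equals $\xi^\top B\xi$, where $B$ depends only on $X$ and has a single nonzero block: $A/n$, $Z^\top AZ/n$, $AZ/n$, or $I_m/m$. The asserted main term is $\tr B$. The first three blocks have rank at most $n$ and norm $O(1/n)$, so in all four cases $\|B\|_F^2\leq C/n$ eventually. By Lemma \ref{lem:quad} with $p=4$, applied conditionally on $X$,
\[
\Pr\big(|\xi^\top B\xi-\tr B|>\rho\,,\ \|B\|_F^2\leq C/n\big)\lesssim n^{-2}\rho^{-4}=n^{4\ell-2}\,.
\]
This is summable, and the Borel--Cantelli lemma gives the claim.

Now assume B1 and B2. Independently of the data, draw $U',V'$ as in A2 with Gaussian entries. Choose orthogonal matrices $O_1,O_2$, measurable functions of $(U,V,U',V')$, such that
\[
O_1U=U'(U'^\top U')^{-1/2}\,,\qquad O_2V=V'(V'^\top V')^{-1/2}\,.
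\]
The matrix $X'=O_1XO_2^\top$ is standard Gaussian, is independent of $(U',V')$, and has the same singular values as $X$. The first case therefore applies to $(X',U',V')$. It shows that both inverse square roots above are $I_r+O(\rho)$, so the estimates remain true for $(X',O_1U,O_2V)$. Every quantity in the lemma takes the same value for this triple as for $(X,U,V)$.
\end{proof}

\section{Proof of singular value results: (\ref{val-lim}) and (\ref{val-rate})}

Expand $YY^\top$ and use $v_j^\top v_k=\delta_{jk}+O(\rho)$, $\theta_j=O(\sqrt b)$, and $t_j\to\tau_j^2$. In operator norm,
\begin{align}
\widetilde W&=W+\sum_{j=1}^r\big(t_ju_ju_j^\top+\theta_ju_jw_j^\top+\theta_jw_ju_j^\top\big)+O(\rho)\label{fine}\\
&=W+\sum_{j=1}^r\tau_j^2u_ju_j^\top+o(1)\,.\label{coarse}
\end{align}
We use (\ref{coarse}) to count the outliers and (\ref{fine}) to locate them.

\begin{lemma}\label{lem:count}
For fixed $i>i_0$, almost surely, $\mu_i\to2$.
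\end{lemma}

\begin{proof}
Work on the event of probability one where Lemmas \ref{lem:trace} and \ref{lem:forms} hold for every rational constant $t>1$. Let $K$ have columns $\tau_ju_j$, $i_0<j\leq r$, with $K=0$ if $i_0=r$. Then $K^\top G_tK$ converges to a diagonal matrix with entries at most $1/t<1$. Thus eventually $\|G_t^{1/2}K\|\leq1$, that is, $KK^\top\preceq G_t^{-1}$, or
\[
W+KK^\top\preceq z_tI\,.
\]
The other terms of the sum in (\ref{coarse}) have total rank at most $i_0$, so Weyl's inequality gives $\limsup\mu_i\leq t+t^{-1}$. Letting $t\downarrow1$ yields $\limsup\mu_i\leq2$.

In the other direction, (\ref{coarse}) gives $\mu_i\geq\lambda_i(W)-o(1)$. Suppose $\lambda_i(W)\leq2-\eta$ along a subsequence, for some $\eta>0$. Along it, $\ntr G_t^2\leq\eta^{-2}+i\|G_t\|^2/n$. By (\ref{tr2}), $(t^2-1)^{-1}\leq\eta^{-2}$, which is false for $t$ near one.
\end{proof}

\begin{lemma}\label{lem:test}
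Let $i\leq i_0$, $j\leq r$, and $t=t_i$. Almost surely, the vector (\ref{test}) satisfies
\begin{align}\label{inner}
\ip{y_i}{u_j}=\delta_{ij}+O(\rho)\,,\qquad
\ip{y_i}{w_j}=\delta_{ij}\frac{\theta_i}{t}+O(\rho)\,,\qquad
\|y_i\|^2=\frac{t(t+b)}{t^2-1}+O(\rho)\,,
\end{align}
and $(\widetilde W-z_tI)y_i=O(\rho)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:forms}, the three quantities in (\ref{inner}) are, up to $O(\rho)$,
\[
\delta_{ij}(t+b)\ntr G_t\,,\qquad\delta_{ij}\theta_i\ntr(G_tS)\,,\qquad(t+b)^2\ntr G_t^2+\theta_i^2\ntr(G_t^2S)\,.
\]
Lemma \ref{lem:trace} and $\theta_i^2=bt$ give (\ref{inner}). Then, by (\ref{fine}) and $(W-z_tI)G_t=-I$,
\[
(\widetilde W-z_tI)y_i=-(t+b)u_i-\theta_iw_i+\Big(tu_i+\frac{\theta_i^2}{t}u_i+\theta_iw_i\Big)+O(\rho)=O(\rho)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (\ref{val-lim}) and (\ref{val-rate})]
Let $i\leq i_0$. In the eigenbasis of $\widetilde W$, Lemma \ref{lem:test} reads
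\begin{align}\label{residual}
\sum_{k=1}^n(\mu_k-z_{t_i})^2\ip{y_i}{\tilde u_k}^2=O(\rho^2)\,.
\end{align}
Since $\|y_i\|$ has a positive limit, some eigenvalue lies within $O(\rho)$ of $z_{t_i}$. The limits $\tau_i^2+\tau_i^{-2}$ of the $z_{t_i}$ are strictly decreasing in $i$ and exceed $2=\lim\mu_{i_0+1}$. The $i_0$ eigenvalues just found must therefore eventually be $\mu_1,\ldots,\mu_{i_0}$, in that order. Hence $\mu_i=z_{t_i}+O(\rho)$, which is (\ref{val-rate}) by (\ref{factor}). Together with Lemma \ref{lem:count}, this proves (\ref{val-lim}).
\end{proof}

\section{Proof of singular vector results: (\ref{vec-lim}), (\ref{left-rate}), and (\ref{right-rate})}

In view of (\ref{expand}), it is enough to prove the two statements with rates.

\begin{proof}[Proof of (\ref{left-rate}) and (\ref{right-rate})]
Let $i\leq i_0$, $j\leq r$, and $t=t_i$. By (\ref{val-lim}), applied to the neighbors of $\mu_i$, the gap $\min_{k\neq i}|\mu_k-z_t|$ stays away from zero. So (\ref{residual}) shows that the component of $y_i$ orthogonal to $\tilde u_i$ is $O(\rho)$. After a choice of sign for the pair $(\tilde u_i,\tilde v_i)$,
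\begin{align}\label{close}
\tilde u_i=\frac{y_i}{\|y_i\|}+O(\rho)\,.
\end{align}
Now (\ref{inner}) gives
\[
\ip{\tilde u_i}{u_j}=\delta_{ij}\sqrt{\frac{t^2-1}{t(t+b)}}+O(\rho)\,.
\]
The fraction equals $L(\theta_i,\beta_n)$, and squaring proves (\ref{left-rate}).

For the right vectors, $Y^\top\tilde u_i=\tilde\lambda_i^{1/2}\tilde v_i$, while by Lemma \ref{lem:forms},
\[
Yv_j=\theta_ju_j+bw_j+O(\rho\sqrt b)\,,\qquad\|Yv_j\|=O(\sqrt b)\,.
\]
Hence (\ref{close}) and (\ref{inner}) give
\[
\tilde\lambda_i^{1/2}\ip{\tilde v_i}{v_j}=\ip{\tilde u_i}{Yv_j}=\delta_{ij}\frac{\theta_i(1+b/t)}{\|y_i\|}+O(\rho\sqrt b)\,.
\]
Substituting $\tilde\lambda_i=(1+bt)(1+b/t)+O(\rho b)$ and the value of $\|y_i\|$, we obtain
\[
\ip{\tilde v_i}{v_j}=\delta_{ij}\sqrt{\frac{b(t^2-1)}{t(1+bt)}}+O(\rho\sqrt b)\,.
\]
The fraction equals $R(\theta_i,\beta_n)$, and squaring proves (\ref{right-rate}).
\end{proof}

\section{The Stieltjes transform at a real point}\label{sec:trace}

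It remains to prove Lemma \ref{lem:trace}. We derive the Marchenko--Pastur equation by the usual Schur complement computation \cite[Section 3.3]{BS}, but at a real point and only in probability, for which four moments suffice. The error bound is made almost sure by interlacing and bounded differences, a device of Guntuboyina and Leeb \cite{GL} and Bordenave, Caputo, and Chafa\"i \cite{BCC}. Monotonicity then selects the correct root.

\begin{proof}[Proof of Lemma \ref{lem:trace}]
Write $z=z_t$, $G=G_t$, and $g=\ntr G$. Using (\ref{factor}), define
\begin{align}\label{Q}
Q(g)=1-(z+b)g+(1+bz)g^2=\big(1-(t+b)g\big)\big(1-(t^{-1}+b)g\big)\,.
\end{align}
Fix a constant $c$ with $2<c<\lim z$ and let $\Omega=\{\lambda_1(W)\leq c\}$. By (\ref{edge}), $\Omega$ occurs almost surely for all large $n$, so $\Pr(\Omega)\to1$. On $\Omega$ we have $G=f(W)$, where
\[
f(x)=\frac1{z-\min(x,c)}
\]
is nondecreasing with values in $(0,(z-c)^{-1}]$. Since $S=I+bW$, we also have on $\Omega$
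\begin{align}\label{GS}
GS=(1+bz)G-bI\,.
\end{align}
Let $Z^{(k)},W^{(k)},G^{(k)}$ be formed after deleting row $k$ of $X$, with $b$ and $z$ unchanged. Then $W^{(k)}$ is a principal submatrix of $W$, and Cauchy interlacing gives, for every $X$,
\begin{align}\label{interlace}
0\leq\tr f(W)-\tr f(W^{(k)})\leq(z-c)^{-1}\,.
\end{align}

{\it Step 1: the equation in mean.} Let $\xi^\top$ be row $k$ of $X$. Column $k$ of $W$ consists of the diagonal entry $W_{kk}=(\|\xi\|^2-m)/\sqrt{nm}$ and the vector $Z^{(k)}\xi/\sqrt n$. On $\Omega$, the Schur complement formula gives
\[
\frac1{G_{kk}}=z-W_{kk}-\xi^\top B\xi\,,\qquad B=\frac1n\,Z^{(k)\top}G^{(k)}Z^{(k)}\,.
\]
Here $\E W_{kk}^2\lesssim1/n$. The event $\{\lambda_1(W^{(k)})\leq c\}$ contains $\Omega$ and is determined by the rows other than $\xi$. On it, $B$ has rank less than $n$ and norm at most $C/n$. Conditioning on those rows, Lemma \ref{lem:quad} with $p=2$ gives $\E\,\mathbf 1_\Omega|\xi^\top B\xi-\tr B|^2\lesssim1/n$. Moreover, by (\ref{GS}) for the submatrix and (\ref{interlace}), uniformly on $\Omega$,
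\[
\tr B=\frac{(1+bz)\tr G^{(k)}-b(n-1)}{n}=(1+bz)g-b+O(1/n)\,.
\]
Therefore, uniformly in $k$,
\[
\frac1{G_{kk}}=z+b-(1+bz)g+e_k\,,\qquad\E\,\mathbf 1_\Omega|e_k|\lesssim n^{-1/2}\,.
\]
Multiplying by $G_{kk}$ and averaging over $k$ gives $Q(g)=n^{-1}\sum_kG_{kk}e_k$. As $0<G_{kk}\leq(z-c)^{-1}$ on $\Omega$,
\begin{align}\label{mean}
\E\,\mathbf 1_\Omega|Q(g)|\lesssim n^{-1/2}\,.
\end{align}

{\it Step 2: the equation almost surely.} Let $F=Q(\ntr f(W))$, which equals $Q(g)$ on $\Omega$. Changing row $k$ of $X$ does not affect $W^{(k)}$. Since $f$ and the coefficients of $Q$ are bounded, (\ref{interlace}) shows that it changes $F$ by at most $C/n$. By Lemma \ref{lem:mcd},
\begin{align}\label{conc}
\Pr(|F-\E F|>\rho^2)\leq2\exp(-2n^{1-4\ell}/C^2)\,.
\end{align}
By (\ref{mean}) and Markov's inequality, $\Pr(|F|>\rho^2)\leq\Pr(\Omega^c)+O(n^{2\ell-1/2})\to0$. For large $n$, some outcome thus has both $|F|\leq\rho^2$ and $|F-\E F|\leq\rho^2$, so $|\E F|\leq2\rho^2$. As (\ref{conc}) is summable, $Q(g)=O(\rho^2)$ almost surely.

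{\it Step 3: the choice of root.} Take a constant $s$ with $1<s<\lim t$. Step 2 applies also to $s$, and the roots of the corresponding quadratic (\ref{Q}) tend to $1/s$ and $s$. Hence $\limsup\ntr G_s\leq s$. Eventually $\lambda_1(W)<z_s<z_t$, so $g\leq\ntr G_s$, and
\[
\liminf\big(1-(t^{-1}+b)g\big)\geq1-s/\lim t>0\,.
\]
The other factor in (\ref{Q}) must then be $O(\rho^2)$. This is the first estimate in (\ref{tr1}). The second follows from (\ref{GS}) and (\ref{factor}).

{\it Step 4: a difference quotient.} The sequence $t'=t+\rho$ is admissible, and $z_{t'}-z_t=\rho\,(tt'-1)/(tt')$ is of exact order $\rho$. By the resolvent identity,
\[
\frac{G_t-G_{t'}}{z_{t'}-z_t}=G_tG_{t'}=G_t^2+O(\rho)\,.
\]
Take traces against $I$ and $S$, and apply (\ref{tr1}) at $t$ and $t'$:
\[
\ntr G_t^2=\frac{tt'}{(t+b)(t'+b)(tt'-1)}+O(\rho)\,,\qquad\ntr(G_t^2S)=\frac1{tt'-1}+O(\rho)\,.
\]
Replacing $t'$ by $t$ costs $O(\rho)$ and gives (\ref{tr2}).
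\end{proof}

\appendix
\section{Appendix}

Apart from basic linear algebra and probability, the proof quotes only the following three results.

\begin{lemma}[Theorem 1 of \cite{CP}]\label{lem:CP}
Let $X_n$ satisfy A1 and let $n/m_n\to0$ as $n\to\infty$. Then the largest eigenvalue of $(X_nX_n^\top-m_nI)/\sqrt{nm_n}$ converges to $2$ almost surely.
\end{lemma}

\begin{lemma}[from Lemma B.26 of \cite{BS}]\label{lem:quad}
Let $p\geq2$, and let $\xi$ have independent real entries with mean zero, variance one, and $\E|\xi_k|^{2p}\leq\nu$. For every nonrandom square matrix $B$,
\[
\E|\xi^\top B\xi-\tr B|^p\leq C(p,\nu)\,\|B\|_F^p\,.
\]
\end{lemma}

\begin{lemma}[Bounded differences \cite{McD}]\label{lem:mcd}
Let $F$ be a real function of $n$ independent random vectors that changes by at most $d$ when any one of them is changed. For $a>0$,
\[
\Pr(|F-\E F|\geq a)\leq2\exp\big(-2a^2/(nd^2)\big)\,.
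\]
\end{lemma}

\end{document}
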